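\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}{Lemma}
\renewcommand{\theLemma}{A.\arabic{Lemma}}
\newcommand{\D}{\mathcal D}
\newcommand{\U}{\mathcal U}
\newcommand{\Hn}{\mathcal H_n}
\newcommand{\Jp}{\mathcal J}
\newcommand{\Nn}{\mathcal N_n}
\newcommand{\Sm}{\mathbb S}
\newcommand{\R}{\mathbb R}
\newcommand{\bt}{\mathbf t}
\newcommand{\e}{\varepsilon}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\pf}[1]{\medskip\noindent{\bf #1}.\ }
\newcommand{\eop}{\hspace{\fill}$\Box$\medskip}

\title{\bf The Exact Uniform Bahadur--Kiefer Law for Local Polynomial
M-Regression under a Sharp Mixing Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
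\begin{document}
\maketitle

\begin{center}{\large S}UMMARY\end{center}
{\small We find the exact size of the remainder in the uniform Bahadur
representation of local polynomial M-regression estimators for strongly mixing
data. After division by $\{\log h^{-d}/(nh^d)\}^{3/4}$, its supremum converges
almost surely to an explicit constant, uniformly over polynomial bandwidths that do not
oversmooth. This confirms a conjecture of Guerre and Sabbah for such bandwidths. Our condition on the
mixing rate does not involve the number of fitted coefficients, and counterexamples
show that it is sharp up to the case of equality. The proof uses a maximal
inequality for strongly mixing vectors whose mixing term is essentially free of the dimension.}

\section{Introduction}

A Bahadur representation replaces a nonlinear estimator by a linear statistic. If
the estimator is a curve that will be integrated, maximized or inserted into a
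second-stage criterion, the replacement must be uniform, and the size of the
remainder determines which bandwidths can be used. We ask how large this remainder
really is and how much serial dependence it tolerates.

The answer is easiest to describe for the local constant estimator of a conditional
$\alpha$-quantile from i.i.d.\ data. Let $K$ be the kernel, $f$ the density of the
$d$ covariates and $f_\e(\cdot|x)$ the conditional error density. Let $R_n(x)$ be the
error made in linearizing the estimator. We shall see that, almost surely,
\begin{equation}\label{simple}
\Big(\frac{nh^d}{\log h^{-d}}\Big)^{3/4}\sup_{x\in\D}|R_n(x)|\ \to\
\frac{2^{5/4}}{3^{3/4}}\,\max_{x\in\D}
\frac{\{\alpha(1-\alpha)\}^{1/4}(\int K^2)^{3/4}}{f_\e(0|x)f(x)^{3/4}} .
\end{equation}
Informally, the remainder is an increment of an empirical process over an interval
whose length is the estimation error. Among $h^{-d}$ disjoint windows one finds any
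joint deviation of these two quantities whose probability exceeds $h^d$. Optimizing over
such deviations gives the factor $2^{5/4}3^{-3/4}$, which is the constant of Kiefer
(1967) for a sample quantile.

We prove the analogue of (\ref{simple}) for local polynomials of any order, for losses
that need not be smooth or convex, and for strongly mixing data. If the score is
bounded, $nh^d=n^b$, and the mixing coefficients are $O(j^{-\beta})$, our requirement is
\begin{equation}\label{bdd}
\beta>\max\{2,\ 2/b-1\}.
\end{equation}
For every smaller exponent than this threshold, even the power $3/4$ can fail. We also find
the threshold when the score has only $\nu$ moments.

The subject begins with Bahadur (1966) and Kiefer (1967). Exact laws for parametric
M-estimators are in Arcones (1996) and Arcones and Mason (1997), and pointwise
expansions for local polynomials are in Chaudhuri (1991) and Hong (2003). Our starting
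point is Kong, Linton and Xia (2010), henceforth KLX, whose results we quote from
the 2007 arXiv version. They proved the uniform almost sure bound
$O\{(\log n/nh^d)^{3/4}\}$ under strong mixing. For local linear median regression
with $d=1$ and $h\asymp n^{-1/5}$, their explicit condition is $\beta>33$, whereas (\ref{bdd})
is $\beta>2$. For independent data, Guerre and Sabbah (2012) obtained the same order in
probability, uniformly also in the quantile level and the bandwidth, and conjectured
that it is optimal; see also Lee, Song and Whang (2015). Cattaneo, Feng and Shigida
(2024) treat partitioning estimators for independent data, and Luo and Zhou (2026)
treat sieve estimators for time series. All these uniform results are upper bounds. We know of no
earlier matching lower bound, exact constant or necessary mixing rate for the
uniform remainder.

\section{The General Setting}

Let $Z_i=(X_i,Y_i)\in\R^d\times\R$ be strictly stationary, with strong mixing coefficients
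\[
\gamma[j]=\sup\{|P(AB)-P(A)P(B)|:\ A\in\sigma(Z_i,i\le0),\ B\in\sigma(Z_i,i\ge j)\}.
\]
Let $\rho$ be a loss with right derivative $\varphi$. The M-regression function $m(x)$
minimizes $E\{\rho(Y-\theta)|X=x\}$, and $\e=Y-m(X)$. We estimate $m$ on a nonempty compact set
$\D$ that is the closure of its interior.

Let $\mu(u)$ be the vector of the $N$ monomials in $u\in\R^d$ of degree at most $p$,
beginning with $1$. Put $K_i=K\{(X_i-x)/h\}$ and $\mu_i=\mu\{(X_i-x)/h\}$. The local
polynomial criterion is
\begin{equation}\label{crit}
\sum_{i=1}^nK_i\,\rho(Y_i-\mu_i^\top\theta),\qquad\theta\in\R^N .
\end{equation}
In this scaling the entry of $\theta$ with multi-index $r$ estimates $h^{|r|}D^rm(x)/r!$.
Let $\Theta(x)=\{\theta:|\theta-m(x)\mu(0)|\le r_0\}$, where $r_0\le1$ is a sufficiently
small positive constant and $|\cdot|$ is the Euclidean norm. We write $\hat\theta=\hat\theta(x,h)$
for any local minimizer of the restriction of (\ref{crit}) to $\Theta(x)$. When $\rho$
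is convex the restriction is immaterial: under our conditions these are eventually
exactly the global minimizers.

Define the score and its mean by
\[
\Psi_n(\theta)=\frac1{nh^d}\sum_{i=1}^nK_i\mu_i\varphi(Y_i-\mu_i^\top\theta),\qquad
\Psi(\theta)=E\Psi_n(\theta).
\]
For small $h$, $\Psi$ has a unique zero $\theta_h=\theta_h(x)$ in $\Theta(x)$. Like
Guerre and Sabbah (2012), we centre at this point. With $S_h=-\nabla\Psi(\theta_h)$, the
Bahadur remainder is
\[
R_n(x,h)=\hat\theta-\theta_h-S_h^{-1}\Psi_n(\theta_h).
\]

\section{Main Results}

The conditions (A1)--(A7) are listed in the Appendix. The important ones are that
$\varphi(\e)$ has $\nu\in(2,\infty]$ conditional moments and that $\gamma[j]=O(j^{-\beta})$ with
\begin{equation}\label{mix}
\frac1\beta+\frac1\nu<\frac12\min\Big\{1,\ b\Big(1+\frac1\beta\Big)\Big\}.
\end{equation}
For $\nu=\infty$ this is (\ref{bdd}). Here $0<b\le b'<1$ are fixed, and we consider the bandwidths
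\[
\Hn=\{h:n^b\le nh^d\le n^{b'}\},\qquad \Hn^*=\{h\in\Hn:h^s\le C_0a\},\qquad
a=a_{n,h}=\Big(\frac{\log h^{-d}}{nh^d}\Big)^{1/2},
\]
where $s\le p+1$ is the smoothness of $m$ and $C_0$ is arbitrary. The restriction
$h^s\le C_0a$ admits undersmoothing, and also the bandwidths that are optimal for mean squared error
and for the sup norm.

Let $\Jp$ be the finite set of jump points of $\varphi$ and $\Delta(e)$ the jump at $e$. Put
\begin{gather*}
G(t,x)=E\{\varphi(\e-t)|X=x\},\qquad g(x)=-\partial_tG(0,x),\\
\sigma^2(x)=E\{\varphi^2(\e)|X=x\},\qquad \kappa(x)=\sum_{e\in\Jp}\Delta(e)^2f_\e(e|x),\\
S=\int K\mu\mu^\top,\qquad T=\int K^2\mu\mu^\top,\qquad
\|t\|_c=\int K^2\,(c^\top S^{-1}\mu)^2\,|\mu^\top t|\quad(c,t\in\R^N).
\end{gather*}
For $c\ne0$, $\|\cdot\|_c$ is a norm. Finally, let
\[
\Gamma_c=\frac{2^{5/4}}{3^{3/4}}\ \max_{x\in\D}\frac{\{\kappa(x)\sigma(x)\}^{1/2}}{g(x)^{3/2}f(x)^{3/4}}\
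\max_{|v|=1}\|S^{-1}T^{1/2}v\|_c^{1/2}.
\]

\begin{Theorem}\label{T1}
Under (A1)--(A7), for every $c\in\R^N$,
\[
\sup_{h\in\Hn^*}\Big|\,a_{n,h}^{-3/2}\sup_{x\in\D}|c^\top R_n(x,h)|-\Gamma_c\Big|\to0
\quad\mbox{almost surely.}
\]
\end{Theorem}

\noindent{\bf Remark 1}. For quantile regression, $\varphi(y)=\alpha-1\{y<0\}$, so
$\sigma^2=\alpha(1-\alpha)$ and $\kappa=g=f_\e(0|\cdot)$. Taking $p=0$ gives (\ref{simple}).
In general, for $c\ne0$, $\Gamma_c>0$ unless $\kappa$ vanishes on $\D$. When $\Gamma_c>0$, the
remainder is uniformly $o(n^{-1/2})$ along $h_n\in\Hn^*$ if and only if $nh_n^{3d}/\log^3n\to\infty$.
Since the theorem is uniform in $h$, the bandwidth may be data driven.

\medskip
KLX expand around the Taylor coefficients instead. For $m\in C^{p+1}$ near $\D$, let $\theta^\circ$
have entries $h^{|r|}D^rm(x)/r!$, let $S^\circ=\int(K\mu\mu^\top)(u)(fg)(x+hu)du$, and put
\[
R_n^\circ(x,h)=\hat\theta-\theta^\circ-(S^\circ)^{-1}\Psi_n(\theta^\circ).
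\]
Up to the factorials, this is the remainder in their Theorem 3.2. Its limit can depend on the bias
$\tau_0(x)=S^{-1}\int(K\mu)(u)\sum_{|r|=p+1}D^rm(x)u^r/r!\,du$. For continuous $\tau:\D\to\R^N$ define
\[
\Gamma_c(\tau)=\max_{x\in\D,\,|v|\le1}
\frac{\{2\kappa(x)(1-|v|^2)\,\|\tau(x)+t(x,v)\|_c\}^{1/2}}{g(x)f(x)^{1/2}},\qquad
t(x,v)=\frac{\sqrt2\,\sigma(x)S^{-1}T^{1/2}v}{g(x)f(x)^{1/2}} .
\]
The maximum of $|v|(1-|v|^2)$ is $2\cdot3^{-3/2}$, so $\Gamma_c(0)=\Gamma_c$. Comparing $v$ with
$-v$ shows that $\Gamma_c(\tau)\ge\Gamma_c$.

\begin{Corollary}\label{C1}
Assume (A1)--(A6) and $m\in C^{p+1}$, and take $s=p+1$. Almost surely,
$\sup_{\D}|R_n^\circ|=O(a^{3/2})$ uniformly in $h\in\Hn^*$. If $h=h_n\in\Hn$ and
$h^{p+1}/a\to\lambda\in[0,\infty)$, then
\[
a^{-3/2}\sup_{x\in\D}|c^\top R_n^\circ(x,h)|\to\Gamma_c(\lambda\tau_0)\quad\mbox{almost surely.}
\]
\end{Corollary}

For bandwidths that oversmooth we obtain the exact order, though not the constant.

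\begin{Theorem}\label{T2}
Assume (A1)--(A6).

(i) For any sequence $h\in\Hn$ and any $\epsilon>0$,
$P\{a^{-3/2}\sup_\D|c^\top R_n|\ge\Gamma_c-\epsilon\}\to1$.

(ii) If also $\beta>4/b-1$, then almost surely $\sup_\D|R_n|=O(a^{3/2})$ uniformly in $h\in\Hn$.
If in addition $m\in C^{p+1}$, then $\sup_\D|R_n^\circ|=O(a\bar a^{1/2}+\bar a^2)$ in the same sense,
where $\bar a=a+h^{p+1}$.
\end{Theorem}

\noindent{\bf Remark 2}. The proofs allow $S_h$ to be replaced by any random matrix within
$o(a^{1/2})$ of it, such as the sample Hessian of Guerre and Sabbah (2012), whose error is $O_P(a)$.
Part (i) therefore proves their conjecture for every polynomial bandwidth. The last bound in (ii) is
the rate of KLX for oversmoothing; the first shows that centring at $\theta_h$ restores the power $3/4$.

\medskip
\noindent{\bf Remark 3}. For a bounded score and the power $3/4$, the condition in Remark 3 of KLX
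becomes $\beta>(8N+14)/b-9/2$. For local linear fitting with $d=3$ and $h\asymp n^{-1/7}$ this is
$\beta>76$, against $\beta>5/2$ in (\ref{bdd}).

\medskip
The dependence on $N$ arises because the usual inequalities for strongly mixing sums (Bosq, 1998;
Rio, 2017) have a polynomial error term, which a union bound multiplies by the number of grid
points. Empirical process theory under strong mixing likewise links a polynomial mixing rate to the size of the
class (Andrews and Pollard, 1994), or assumes geometric mixing (Dedecker, Kroll, Merlev\`ede
and Wendler, 2026). The next result avoids this cost.

\begin{Proposition}\label{P1}
Fix $A\ge1$ and $0<\epsilon<1/2$, and let $n\ge3$. Let $V_1,\dots,V_Q$, $Q\le n$, be centred random vectors in
$\R^J$, $J\le n^A$, with $|V_{lj}|\le\Lambda$ and $EV_{lj}^2\le\sigma_0^2$. Suppose that for each $l$ the
strong mixing coefficient between $(V_1,\dots,V_l)$ and $(V_{l+1},\dots,V_Q)$ is at most $\gamma$.
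Then, with $C=C(A,\epsilon)$,
\[
P\Big\{\max_{j\le J}\Big|\sum_{l\le Q}V_{lj}\Big|>C\big(\sigma_0\sqrt{Q\log n}+n^\epsilon\Lambda\big)\Big\}
\le Cn^\epsilon(Q\gamma+n^{-1}).
\]
\end{Proposition}

\section{Sharpness of the Mixing Condition}

Both terms of the minimum in (\ref{mix}) are needed. If the second is violated, a single long
spell of the process in one window can dominate that window. If the first is violated, many shorter spells at a
fixed location can do so.

\begin{Theorem}\label{T3}
Let $d\ge1$, $b\in(0,1)$, $\beta>0$ and $\nu\in(2,\infty]$ satisfy (\ref{mix}) with the
strict inequality reversed. Take $p=0$, $nh^d=n^b$, $\D=[-1/2,1/2]^d$ and any kernel as in (A4). Let
$\varphi(y)=\sgn(y)$ if $\nu=\infty$, and $\varphi(y)=\sgn(y)\max(1,|y|/2)$ otherwise, and let
$\hat\theta$ be the smallest minimizer on $\Theta(x)$. There are $\epsilon>0$ and a stationary process with $m\equiv0$
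that satisfies (A1)--(A5) and $\gamma[j]=O(j^{-\beta})$, and for which
\[
\limsup_{n\to\infty}P\Big\{\sup_{x\in\D}|R_n(x,h)|>n^\epsilon(nh^d)^{-3/4}\Big\}>0 .
\]
\end{Theorem}

Thus below the threshold the bound fails by a power of $n$, even in probability. When $\nu=\infty$ it
fails for the local median.

\section{Concluding Remarks}

Under (\ref{mix}), serial dependence affects neither the order of the uniform remainder nor its constant, and
(\ref{mix}) cannot be relaxed. We have not treated equality in (\ref{mix}) or bandwidths that are not
polynomial. For oversmoothing bandwidths we have not found the constant, and we do not know whether the
extra condition in Theorem \ref{T2}(ii) is necessary.

\section*{Appendix: Regularity Conditions and Proofs}

Let $\U$ be a compact neighbourhood of $\D$. All conditions concern covariate values in $\U$.

\begin{description}
\item{(A1)} $\rho$ is locally absolutely continuous, and $\varphi$ is the sum of a Lipschitz function and a
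step function with finitely many jumps.
\item{(A2)} $G(0,x)=0$, and $\partial_tG(t,x)$ exists and is Lipschitz in $t$ near $0$, uniformly in $x$.
The functions $m,f,g,\sigma$ are continuous, and the last three are positive. The density $f_\e(e|x)$ is
bounded, and is jointly continuous at the points of $\Jp\times\U$.
\item{(A3)} $\sup_xE\{|\varphi(\e)|^\nu|X=x\}<\infty$ for some $\nu>2$. We take $\nu=\infty$ if $\varphi$ is bounded.
\item{(A4)} $K$ is a Lipschitz probability density supported in $[-1,1]^d$.
\item{(A5)} For some $j_0\ge1$, the densities of $(X_0,X_j)$, $(Z_0,X_j)$, $(X_0,Z_j)$ and $(Z_0,Z_j)$ are
bounded uniformly in $j\ge j_0$. For $1\le j<j_0$, some coordinate of $X_j$ has a bounded conditional
density given $X_0$, and $Y_j$ has a bounded conditional density given $(Z_0,X_j)$.
\item{(A6)} $\gamma[j]=O(j^{-\beta})$, and (\ref{mix}) holds.
\item{(A7)} For some $s\in(0,p+1]$ and each $x\in\D$, there is a polynomial of degree at most $p$ that differs
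from $m(z)$ by at most $C|z-x|^s$, with $C$ independent of $x$.
\end{description}

\noindent{\bf Remark 4}. Condition (A5) covers autoregressions $X_i=(Y_{i-1},\dots,Y_{i-d})$ in which $Y_i$ has a
bounded density given its past. KLX instead bound the density of $(X_0,X_j)$ given $(Y_0,Y_j)$. If $Y$ has
a bounded density, this gives all of (A5) except the bound for $(Z_0,Z_j)$. The results of Section 3 hold without that bound if
also $\beta>\max\{4/b-1,\,2+b'/(2-2b')\}$; see the end of the proof of Lemma \ref{mom}.

\medskip
\noindent{\bf Notation}. Write $k=nh^d$ and $\ell=\log h^{-d}\asymp\log n$, so that $a^2=\ell/k$. The letters $C$ and
$c_0$ denote positive constants that may change. If $\nu=\infty$, we replace it by a finite value for
which (\ref{mix}) holds. For an interval $I$ of integers let $\Sm_I(\phi)=\sum_{i\in I}\{\phi(Z_i)-E\phi\}$,
and let $\Sm_n=\Sm_{[1,n]}$. An event holds \emph{with high probability} (w.h.p.) if its probability is
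$1-O(n^{-c_0})$ uniformly in $h$.

Fix a small $\eta>0$. \emph{Reference pairs} are the pairs $n=\lceil(1+\eta)^i\rceil$, $h=(1+\eta)^{-j}$ that
satisfy the bandwidth restrictions up to a fixed factor. Their \emph{neighbours} are the pairs $(n',h')$ with
$0\le1-n'/n\le2\eta$ and $0\le1-h'/h\le\eta$. Every admissible pair with $n'$ large is a neighbour of a reference pair.
There are $O(\log n)$ reference bandwidths for each $n$. By the Borel--Cantelli lemma, an event that holds
w.h.p.\ therefore holds almost surely for all reference pairs with $n$ large.

Let $\D_1\subset\D_\eta$ be maximal $h$-separated and $\eta h$-separated subsets of $\D$, in the sup norm. Put
$B_x=\{z:|z-x|_\infty\le2h\}$ and $P_{x,h}(z)=\mu\{(z-x)/h\}^\top\theta_h(x)$.

\medskip
\noindent{\bf Population quantities}. By (A1) and (A2), for bounded $t,t'$ we have
$|\varphi(\e-t)|\le C\{1+|\varphi(\e)|\}$ and
\begin{equation}\label{incr}
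E[\{\varphi(\e-t)-\varphi(\e-t')\}^2|X=x]\le C|t-t'|.
\end{equation}
As $t,t'\to0$, the left side of (\ref{incr}) is $\{\kappa(x)+o(1)\}|t-t'|$ uniformly in $x$. Next,
\[
\Psi(\theta)=\int(K\mu)(u)\,G\{\mu(u)^\top\theta-m(x+hu),x+hu\}f(x+hu)\,du .
\]
For small $r_0$ and $h$, the matrix $-\nabla\Psi$ is symmetric, Lipschitz and at least $c_0I$ on $\Theta(x)$.
Moreover $\Psi\{m(x)\mu(0)\}\to0$ uniformly. So the zero $\theta_h$ exists, is unique and tends uniformly to the
centre of $\Theta(x)$, and
\begin{equation}\label{mono}
(\theta_h-\theta)^\top\Psi(\theta)\ge c_0|\theta-\theta_h|^2\ \mbox{ on }\Theta(x),\qquad
S_h\to f(x)g(x)S\ \mbox{ uniformly.}
\end{equation}
Under (A7), if $|x'-x|_\infty\le\eta h$ and $0\le1-h'/h\le\eta$, then
\begin{equation}\label{move}
|P_{x',h'}-P_{x,h}|\le C\eta h^s\quad\mbox{on }B_x .
\end{equation}
Indeed, applying (\ref{mono}) to the polynomial in (A7) gives $P_{x',h'}-m=O(h^s)$ on $B_x$. The integral of
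$(K\mu)\{(z-x')/h'\}G\{P_{x',h'}(z)-m(z),z\}f(z)$ is zero. Replacing $(x',h')$ by $(x,h)$ in the factor $K\mu$
changes it by $O(\eta h^{s+d})$. Now apply (\ref{mono}) at $(x,h)$ to the coefficients of $P_{x',h'}$.

\medskip
\noindent{\bf Envelopes}. For a polynomial $P$, a width $r$ and a large constant $M'$, put
\[
F_{x,P}(z,y)=k^{-1/2}1_{B_x}(z)\Big[1+|\varphi\{y-m(z)\}|+r^{-1/2}1\{\dist(y-P(z),\Jp)\le M'r\}\Big].
\]
We call the set in the last indicator, restricted to $B_x$, a \emph{strip}. The \emph{narrow family} consists
of the $F_{x,P}$ with $x\in\D_\eta$, $P=P_{x,h}$ and $r=a$. In a \emph{wide family}, $a\le r\le n^{-c_0}$,
$x\in\D_\eta$, and the coefficients of $P$ in the variable $(z-x)/h$ run through an $r$-net of a bounded set.
Wide families are used only when $\beta>4/b-1$. A function $\phi$ is \emph{dominated} if $|\phi|\le CF$ for
some member $F$ of the family.

\medskip
The main step is a joint law for the score and its increments, in the spirit of the functional laws of
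Deheuvels and Mason (1994) and Mason (2004) for independent data. Its proof uses the bounds for dominated functions in Lemmas
\ref{unif} and \ref{lol} below. Fix $c\ne0$. For $\bt=(t_1,t_2)\in\R^{2N}$ define $\xi(x,\bt)=(\xi_1,\xi_2)\in\R^{N+1}$ by
\[
\xi_1=a^{-1}\Psi_n(\theta_h),\qquad
\xi_2=a^{-3/2}c^\top S^{-1}\{(\Psi_n-\Psi)(\theta_h+at_1)-(\Psi_n-\Psi)(\theta_h+at_2)\}.
\]
Let $\Xi(x,\bt)=2f(x)\operatorname{diag}\{\sigma^2(x)T,\ \kappa(x)\|t_1-t_2\|_c\}$, and let $\mathcal E(x,\bt)$
be the image of the closed unit ball under $\Xi(x,\bt)^{1/2}$. Finally, let
$\Nn(\theta)=k^{-1}\#\{i\le n:K_i>0,\ Y_i-\mu_i^\top\theta\in\Jp\}$.

\begin{Lemma}\label{main}
Assume (A1)--(A7) and fix $M$. Almost surely, the following hold as $n\to\infty$, uniformly in $h\in\Hn^*$,
$x\in\D$ and $|t|,|\bt|,|\bt'|\le M$.
\begin{description}
\item{(a)} $\sup_{\Theta(x)}(|\Psi_n-\Psi|+\Nn)\le Ca$ eventually, and $\Nn(\theta_h+at)=o(a^{3/2})$.
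\item{(b)} For each small $\eta>0$, eventually $|\xi(x,\bt)-\xi(x,\bt')|\le C\eta^{1/2}$ whenever $|\bt-\bt'|\le\eta$.
\item{(c)} $\dist\{\xi(x,\bt),\mathcal E(x,\bt)\}\to0$.
\item{(d)} For fixed $x_0\in\D$ and $\bt_0$ with $\Xi(x_0,\bt_0)$ invertible, and fixed $\xi_0$ on the boundary of
$\mathcal E(x_0,\bt_0)$, we have $\inf_x\{|x-x_0|+|\xi(x,\bt_0)-\xi_0|\}\to0$.
\end{description}
Without (A7), the first bound in (a) holds uniformly over $\Hn$. Also, (a)--(d) then hold with $x$ restricted to $\D_1$,
along any sequence $(n_j,h_j)$ with $n_j\ge2^j$ and $h_j\in\mathcal H_{n_j}$.
\end{Lemma}

\pf{Proof} Fix $\eta$ and a reference pair $(n,h)$, and use the narrow family. Below, $(n',h')$ is a neighbour,
$x\in\D_\eta$ and $|x'-x|_\infty\le\eta h$. Constants that multiply a power of $\eta$ do not depend on $\eta$.

\emph{Part (a).} Consider the coordinates of $k^{-1/2}(K\mu)\{(z-x')/h'\}\varphi\{y-P(z)\}$ and the functions
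$k^{-1/2}1_{B_x}(z)1\{y-P(z)\in\Jp\}$, where $P$ has bounded coefficients. They are dominated and satisfy
$nE\phi^2\le C$, and the indicators have mean zero. Lemma \ref{unif} gives the first bound.

If $P-P_{x,h}=O(a)$ on $B_x$, the indicators remain dominated when normalized by $(ka)^{-1/2}$ instead. Their
second moment is zero, so Lemma \ref{unif} applies with arbitrarily small $\varrho$. In view of (\ref{move}),
this gives the second bound.

\emph{Variances.} We have $\xi(x,\bt)=\ell^{-1/2}\Sm_n(\phi_{x,\bt})$, where, with $u=(z-x)/h$ and $y_0=y-P_{x,h}(z)$,
\[
\phi_{x,\bt}=k^{-1/2}K(u)\Big(\mu(u)\varphi(y_0),\ \
a^{-1/2}c^\top S^{-1}\mu(u)\big[\varphi\{y_0-a\mu(u)^\top t_1\}-\varphi\{y_0-a\mu(u)^\top t_2\}\big]\Big).
\]
The coordinates of $\phi_{x,\bt}$ are dominated. Since $P_{x,h}-m\to0$ on $B_x$, (\ref{incr}) and the expansion
following it give, uniformly,
\begin{equation}\label{var}
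2nE\phi_{x,\bt}\phi_{x,\bt}^\top-\Xi(x,\bt)\to0 .
\end{equation}
The off-diagonal block is $O(a^{1/2})$, because $\varphi(\e)$ is bounded when $\e$ is near $\Jp$.

\emph{Oscillation.} Let $|\bt'-\bt|\le\eta$, and write $\xi_{n',h'}(x',\bt')=\ell^{-1/2}\Sm_{n'}(\phi')$. The
normalizing factors of $\phi'$ and $\phi=\phi_{x,\bt}$ have ratio $1+O(\eta)$, and their kernel factors differ by
$O(\eta)$. By (\ref{move}) and $h^s\le Ca$, the polynomials inside $\varphi$ differ by $O(\eta a)$ on $B_x$. So $\phi'-\phi$ is
dominated, and (\ref{incr}) gives $nE|\phi'-\phi|^2\le C\eta$. Now
\[
\Sm_{n'}(\phi')-\Sm_n(\phi)=\Sm_{n'}(\phi'-\phi)-\Sm_{(n',n]}(\phi),\qquad n-n'\le2\eta n .
\]
Lemma \ref{unif} applies to both terms with $\varrho=C\eta^{1/2}$. Hence w.h.p., for all these parameters,
\begin{equation}\label{osc}
|\xi_{n',h'}(x',\bt')-\xi_{n,h}(x,\bt)|\le C\eta^{1/2}.
\end{equation}
This proves (b).

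\emph{Part (c).} Let $\bt$ run through a finite $\eta$-net, and $w$ through a finite $\eta$-net of the unit sphere
of $\R^{N+1}$. By Lemma \ref{lol}(i) and (\ref{var}), w.h.p.
\[
w^\top\xi(x,\bt)\le\{w^\top\Xi(x,\bt)w\}^{1/2}+2\eta
\]
for all such $\bt,w$ and all $x\in\D_\eta$. It follows that $\xi$ is bounded at these points, and then that the inequality holds
for every unit vector $w$, with $C\eta$ in place of $2\eta$. The square root is the support function of
$\mathcal E(x,\bt)$, so $\dist(\xi,\mathcal E)\le C\eta$. Use (\ref{osc}) and the uniform continuity of $\Xi^{1/2}$,
and let $\eta\to0$ through a sequence.

\emph{Part (d).} We use the strict convexity of the ball, as in Finkelstein (1971). Write $\Xi_0=\Xi(x_0,\bt_0)$ and
$\xi_0=\Xi_0^{1/2}w$, with $|w|=1$. Given $\epsilon>0$, take a small neighbourhood of $x_0$. Its intersection
with $\D$ has positive volume, so it contains at least $c_0h^{-d}$ points $x\in\D_1$ whose windows $B_x$ are disjoint.
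The functions $w^\top\Xi_0^{-1/2}\phi_{x,\bt_0}$ have disjoint supports. By (\ref{var}), their values of $nE\phi^2$
are as close to $1/2$ as we wish.

By Lemma \ref{lol}(ii), w.h.p.\ one of these points has $w^\top\Xi_0^{-1/2}\xi(x,\bt_0)\ge1-\epsilon$. By (c), we
also have $|\Xi_0^{-1/2}\xi(x,\bt_0)|\le1+\epsilon$. Therefore
$|\Xi_0^{-1/2}\xi(x,\bt_0)-w|^2\le4\epsilon+\epsilon^2$. Inequality (\ref{osc}) transfers this to the neighbours.

Condition (A7) and the restriction to $\Hn^*$ were used only through (\ref{move}). This is not needed for the first bound
in (a), or when $(n',h',x')=(n,h,x)$. Applying the Borel--Cantelli lemma directly along $(n_j,h_j)$ proves the last assertion.\eop

\pf{Proof of Theorem \ref{T1} and Corollary \ref{C1}} We treat a general remainder
$R^*=\hat\theta-\theta^*-(S^*)^{-1}\Psi_n(\theta^*)$, where $S^*=S_h+o(a^{1/2})$ and
$t^*=(\theta^*-\theta_h)/a$ is bounded. All estimates are almost sure and uniform in $x$ and $h$.

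The one-sided derivative of (\ref{crit}) at $\hat\theta$ is nonnegative in every direction $w$ pointing into $\Theta(x)$. Hence
\begin{equation}\label{foc}
w^\top\Psi_n(\hat\theta)\le C|w|\,\Nn(\hat\theta).
\end{equation}
Take $w=\theta_h-\hat\theta$. Then (\ref{mono}) and Lemma \ref{main}(a) give $|\hat\theta-\theta_h|\le Ca$, so
$\hat t=(\hat\theta-\theta_h)/a$ is bounded and $\hat\theta$ is interior to $\Theta(x)$. If $\rho$ is convex,
$\hat\theta$ is thus a global minimizer. There is then no global minimizer outside $\Theta(x)$, since there would
also be one on its boundary.

Now (\ref{foc}) holds for all $w$, and so $\Psi_n(\hat\theta)=o(a^{3/2})$. Taylor expansion of $\Psi$ gives
\begin{equation}\label{exp}
S_h(\hat\theta-\theta^*)-\Psi_n(\theta^*)
=(\Psi_n-\Psi)(\hat\theta)-(\Psi_n-\Psi)(\theta^*)-\Psi_n(\hat\theta)+O(a^2).
\end{equation}
By Lemma \ref{main}(c), applied to a basis of vectors $c$, the right side is $O(a^{3/2})$. So $R^*=O(a^{3/2})$. Using
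(\ref{mono}), and taking $\theta^*=\theta_h$ for the first relation, we obtain
\begin{equation}\label{red}
\hat t=\frac{S^{-1}\xi_1}{f(x)g(x)}+o(1),\qquad
a^{-3/2}c^\top R^*=\frac{\xi_2\{x,(\hat t,t^*)\}}{f(x)g(x)}+o(1).
\end{equation}

Suppose now that $t^*\to-\tau(x)$ uniformly, with $\tau$ continuous. By Lemma \ref{main}(c), there are $v\in\R^N$ and
$v'\in\R$ with $|v|^2+v'^2\le1$ such that
\[
\xi_1=(2f)^{1/2}\sigma T^{1/2}v+o(1),\qquad \xi_2=(2f\kappa\|\hat t-t^*\|_c)^{1/2}v'+o(1).
\]
By (\ref{red}), $\hat t=t(x,v)+o(1)$, and hence $a^{-3/2}\sup_\D|c^\top R^*|\le\Gamma_c(\tau)+o(1)$.

For the converse we may assume $\Gamma_c(\tau)>0$. Let $(x_0,v_0)$ attain this maximum. Put
$\bt_0=(t(x_0,v_0),-\tau(x_0))$ and $\xi_0=\Xi(x_0,\bt_0)^{1/2}(v_0,(1-|v_0|^2)^{1/2})$. The matrix
$\Xi(x_0,\bt_0)$ is invertible. Lemma \ref{main}(d) gives points $x\to x_0$ at which $\xi(x,\bt_0)\to\xi_0$. Since
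$\xi_1$ does not depend on $\bt$, (\ref{red}) shows that $(\hat t,t^*)\to\bt_0$ at these points. By Lemma
\ref{main}(b) and (\ref{red}), $a^{-3/2}c^\top R^*\to\Gamma_c(\tau)$ there.

The theorem is the case $\theta^*=\theta_h$. For the corollary, Taylor's formula gives
$\Psi(\theta^\circ)=h^{p+1}fgS\tau_0+o(h^{p+1})$. Hence $\theta_h-\theta^\circ=h^{p+1}\{\tau_0+o(1)\}$ and
$S^\circ=S_h+O(h^{p+1})$. Take $\theta^*=\theta^\circ$, $S^*=S^\circ$ and $\tau=\lambda\tau_0$.\eop

\pf{Proof of Theorem \ref{T2}} The lower bound just proved uses only the points supplied by Lemma \ref{main}(d). By
the last assertion of that lemma, it holds almost surely along every sequence $n_j\ge2^j$. This implies (i).

For (ii), we still have $|\hat\theta-\theta_h|\le Ca$. Use a wide family with $r=a$ or $r=\bar a$. If
$P-P'=O(r)$ on $B_x$, the coordinates of
\[
(kr)^{-1/2}(K\mu)\{(z-x')/h'\}[\varphi\{y-P(z)\}-\varphi\{y-P'(z)\}]
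\]
are dominated, with $nE\phi^2\le C$. The same holds for $(kr)^{-1/2}1_{B_x}(z)1\{y-P(z)\in\Jp\}$. By Lemma
\ref{unif}, the increments of $\Psi_n-\Psi$ over distances $O(r)$ are $O(ar^{1/2})$, and so is $\Nn$. Insert these bounds
in (\ref{foc}) and (\ref{exp}). For $R_n^\circ$, the Taylor error and the replacement of $S_h$ by $S^\circ$
contribute $O(\bar a^2)$.\eop

\pf{Proof of Theorem \ref{T3}} \emph{Exponents.} We choose $\iota\in\{0,1\}$, $\omega>0$ and $\chi\ge0$ such that
\begin{equation}\label{par}
\begin{gathered}
\omega(\beta+1)\le1,\qquad(1+\iota)(1-b)<\omega\beta,\qquad\iota(1-b)+\nu\chi<\omega\beta,\\
2\epsilon_0:=1-\omega(\beta+1)+2\omega+2\chi-b>0 .
\end{gathered}
\end{equation}
For $\nu=\infty$ we take $\chi=0$ and read $\nu\chi=0$. We are free to increase $\beta$.

Suppose first that $b<2(1+\beta/\nu)/(\beta+1)$. Increasing $\beta$ if necessary, we may also assume
$b>1/(\beta+1)$. Take $\iota=0$, $\omega=1/(\beta+1)$, and, for finite $\nu$, $\chi$ slightly below $\omega\beta/\nu$.

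Otherwise $1/2<1/\beta+1/\nu\le b(1+1/\beta)/2$. Then $b>\beta/(\beta+1)$ and $b\ge2/(\beta+1)$, so $b>2/3$.
If $\beta<2$, increase it to just below $2$. We now have $2(1-b)/\beta<1/(\beta+1)$, and still $1/\beta+1/\nu>1/2$.
Take $\iota=1$, $\chi=(1-b)/\nu$, and $\omega$ slightly above $2(1-b)/\beta$. Then $2\epsilon_0$ is close to
$(1-b)(2/\beta+2/\nu-1)>0$.

\emph{The process.} Put $n_j=2^j$, $h_j^d=n_j^{b-1}$, $L_j=\lceil n_j^\omega\rceil$ and $\pi_j=n_j^{-\omega(\beta+1)}$.
Use only $j\ge j_1$, where $j_1$ is so large that $h_j\le1/4$ and $\sum\pi_jL_j\le1/2$. Independently at each time, at most one
\emph{spell} starts. It has type $j$ with probability $\pi_j$, and then covers $L_j$ consecutive times. Each spell has
its own fair sign and its own centre $\zeta$. The centre is uniform on $[-1,1]^d$ if $\iota=0$, and is $0$ if $\iota=1$.

A covered time is governed by the covering spell of highest type, the latest in case of ties. If that type is $j$, set
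\[
X_i=\zeta+h_jV_i,\qquad Y_i=\pm4n_j^\chi U_i,
\]
with the sign of the spell, where $V_i$ has density $K$ and $U_i$ is uniform on $[1,2]$. At an uncovered time, $Z_i$ is
uniform on $[-1,1]^{d+1}$. All these ingredients are independent.

Deleting the spells that start at or before time $0$ makes $(Z_i)_{i\ge l}$ independent of the past. It changes
nothing unless one of those spells covers $l$. Hence $\gamma[l]\le2\sum_{L_j>l}\pi_jL_j=O(l^{-\beta})$.

Given the starting times and types, two observations are independent unless one spell governs both. Within a spell of
type $j$, the one-point densities are $O(h_j^{-\iota d})$ and the two-point densities are $O(h_j^{-(1+\iota)d})$. By (\ref{par}),
\[
\sum\pi_jL_jh_j^{-(1+\iota)d}<\infty,\qquad\sum\pi_jL_jh_j^{-\iota d}n_j^{\nu\chi}<\infty .
\]
This gives (A3), (A5) with $j_0=1$, and the continuity and boundedness in (A2), on $\U=[-3/4,3/4]^d$. The function $G(t,x)$ is
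linear in $t$ for $|t|\le1$, with negative slope. By symmetry, $m=\theta_h=0$.

\emph{The score is large.} Let $n=n_j$. The number of spells of type $j$ starting in $[1,n/2]$ is binomial with mean
$n\pi_j/2\ge1/2$. With probability tending to one, a given such spell meets no other spell of type $j$ or higher,
and has $\sum K(V_i)\ge c_0L_j$. So, with probability bounded away from zero, at least $c_0n\pi_j$ such spells have a common centre
$x\in\D$. When $\iota=0$, we have $n\pi_j=1$ and one spell suffices. Choose $x$ as a function of the spells, without
using their signs.

Given everything except the signs of the spells and of the uncovered $Y_i$, the score $\Psi_n(0)$ at $x$ is a Rademacher sum.
Its variance is at least $c_0n\pi_j(L_jn^\chi/k)^2\ge c_0n^{2\epsilon_0}/k$. By the Paley--Zygmund inequality,
$|\Psi_n(0)|\ge c_0n^{\epsilon_0}k^{-1/2}$ with probability bounded away from zero. Put $t=n^{4\epsilon}k^{-1/2}$, where
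$0<4\epsilon<\min(\epsilon_0,b/2)$. Since $R_n=\hat\theta-S_h^{-1}\Psi_n(0)$, on this event either $|R_n|>t$ or $|\hat\theta|>t$.

\emph{The remainder is large.} It remains to show that $P(|\hat\theta|>t,\ |R_n|\le n^\epsilon k^{-3/4})\to0$. Let
$\mathcal I$ be the set of uncovered times $i\le n$ with $|Y_i|<t$ and $K_i\ge c_0$. By the ergodic theorem a positive
fraction of times is uncovered, so $\#\mathcal I\ge c_0kt$ with probability tending to one.

Changing the signs of $Y_i$ for $i\in\mathcal I$ does not alter the derivatives of (\ref{crit}) on $t\le|\theta|\le1$.
By convexity, it alters neither the event $\{|\hat\theta|>t\}$ nor the value of $\hat\theta$ on that event. However,
$k\Psi_n(0)$ contains the term $\sum_{\mathcal I}K_i\sgn(Y_i)$. By the Littlewood--Offord inequality (Erd\H os, 1945), this term lies in a
given interval of length $L\ge1$ with conditional probability at most $CL(\#\mathcal I)^{-1/2}$. The probability in
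question is therefore at most $Cn^\epsilon k^{1/4}(kt)^{-1/2}+o(1)=Cn^{-\epsilon}+o(1)$.\eop

We now prove the probabilistic tools. The first inequality below is Davydov's (Hall and Heyde, 1980, Corollary A.2). The
second is due to Dehling and Philipp (1982), and also follows from Grothendieck's inequality.

\begin{Lemma}\label{cov}
Let $U,V$ be measurable with respect to two $\sigma$-fields with strong mixing coefficient $\gamma$. If they are real and $2<\nu\le\infty$, then
$|\Cov(U,V)|\le8\gamma^{1-2/\nu}\|U\|_\nu\|V\|_\nu$. If they take values in a Euclidean space of any dimension, with
$|U|\le u$ and $|V|\le v$, then $|E\langle U,V\rangle-\langle EU,EV\rangle|\le10\gamma uv$.
\end{Lemma}

\begin{Lemma}\label{inter}
Let $E_1,\dots,E_{2^u}$ be random subsets of $\{1,\dots,J\}$, with $P(j\in E_l)\le\pi$ for all $j,l$. Suppose that the strong
mixing coefficient between $(E_1,\dots,E_l)$ and the remaining sets is at most $\gamma$ for each $l$. If $D^u>J$, then
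\[
P(E_1\cap\dots\cap E_{2^u}\ne\emptyset)\le2^uD(\pi+10\gamma).
\]
\end{Lemma}

\pf{Proof} Put $J_r=J/D^r$. Let $p_r$ be the largest probability that an intersection of $2^r$ consecutive sets has more
than $J_r$ elements, so that $p_0=0$. For two adjacent such intersections $E$ and $E'$, define the vectors
$U=1_E1\{\#E\le J_r\}$ and $V=1_{E'}1\{\#E'\le J_r\}$ in $\R^J$. Both have norm at most $J_r^{1/2}$, and
$\langle EU,EV\rangle\le\pi J_r$. By Lemma \ref{cov}, $E\langle U,V\rangle\le(\pi+10\gamma)J_r$.

When neither set has more than $J_r$ elements, $\langle U,V\rangle=\#(E\cap E')$. Markov's inequality thus gives
$p_{r+1}\le2p_r+D(\pi+10\gamma)$. The result follows because $J_u<1$.\eop

\pf{Proof of Proposition \ref{P1}} Take $D=n^{\epsilon/2}$, an integer $u>2A/\epsilon$, and an integer $W$ with
$W^{\epsilon/2}\ge2^u$. Adding zero vectors increases $Q$ by a factor of at most $W$, so we may assume $Q=W^L$. Arrange the
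indices in a $W$-ary tree whose nodes at level $r$ are intervals of length $W^r$. Put $S_{I,j}=\sum_{l\in I}V_{lj}$ and
\[
\lambda_r=C\{\sigma_0(W^r\log n)^{1/2}+\Lambda\log n\}.
\]

First fix $j$ and a node $I$ at level $r$. Let $S^*$ be the sum of independent copies of the $V_{lj}$, $l\in I$. By Lemma \ref{cov} and
induction, the characteristic functions of $S_{I,j}$ and $S^*$ differ by at most $CW^r\gamma$. Consider
\[
\psi(z)=2(1-|z|/2\lambda_r)_+-(1-|z|/\lambda_r)_+ .
\]
It lies between the indicators of $[-\lambda_r,\lambda_r]$ and $(-2\lambda_r,2\lambda_r)$, and it is the Fourier transform
of a signed measure of total variation at most $3$. So $|E\psi(S_{I,j})-E\psi(S^*)|\le CW^r\gamma$. By Bernstein's inequality,
\[
P(|S_{I,j}|\ge2\lambda_r)\le P(|S^*|>\lambda_r)+CW^r\gamma\le n^{-2}+CW^r\gamma .
\]

Now let $E_I=\{j:|S_{I,j}|\ge2\lambda_r\}$. Apply Lemma \ref{inter} to each choice of $2^u$ children of each node. There
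are at most $2^W$ choices per node, and $Q/W^{r+1}$ nodes at level $r+1$. So, outside an event of probability
\[
CD(LQ\gamma+Qn^{-2})\le Cn^\epsilon(Q\gamma+n^{-1}),
\]
no index $j$ belongs to $E_I$ for $2^u$ children $I$ of the same node.

Let $T_r$ be the maximum of $|S_{I,j}|$ over all $j$ and all nodes at level $r$. Then $T_0\le\Lambda$, and outside that event
$T_{r+1}\le2^uT_r+2W\lambda_r$. Therefore
\[
T_L\le W^{L\epsilon/2}\Lambda+2W\sum_{r<L}W^{(L-r)\epsilon/2}\lambda_r
\le C\{\sigma_0(Q\log n)^{1/2}+n^\epsilon\Lambda\}.
\]
\eop

The next lemma adapts the smooth-maximum method of Chernozhukov, Chetverikov and Kato (2013).

\begin{Lemma}\label{gauss}
Let $V_1,\dots,V_Q$ be centred vectors in $\R^J$, $J\le n^2$, mixing as in Proposition \ref{P1}. Suppose that their
Euclidean norms are at most $\Lambda\le(\log n)^{-2}$ and that $EV_{lj}^2\le C/Q$. Let $\mathbf G$ be a centred Gaussian
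vector whose covariance differs entrywise from $\sum_lEV_lV_l^\top$ by at most $\Delta_0$. Then, for all $y$,
\[
P\Big(\max_j\sum_lV_{lj}>y+3\Big)\le P\big(\max_j\mathbf G_j>y\big)+C(Q\gamma+\Lambda+\Delta_0)\log^2n,
\]
and the same holds with $\sum_lV_l$ and $\mathbf G$ interchanged.
\end{Lemma}

\pf{Proof} Let $L=\log n$. Put $\Phi(z)=\psi(L^{-1}\log\sum_je^{Lz_j}-y-2)$, where $\psi$ is a fixed smooth function that
increases from $0$ to $1$ on $[0,1]$. Then $1\{\max z_j>y+3\}\le\Phi(z)\le1\{\max z_j>y\}$. With
$\pi_j(z)=e^{Lz_j}/\sum_ie^{Lz_i}$, differentiation gives
\[
\sum_j|\partial_j\Phi|\le C,\qquad\sum_{i,j}|\partial_{ij}\Phi|\le CL,\qquad
|D^3\Phi(z)[v,v,v]|\le CL^2\sum_j\pi_j(z)|v_j|^3 .
\]
Also, $\pi_j(z+v)\le e^{2L|v|_\infty}\pi_j(z)$.

Let $\mathbf G_l$ be centred Gaussian vectors with the covariances of the $V_l$, independent of each other and of the $V_l$. Put
$U_l=\sum_{i<l}V_i+\sum_{i>l}\mathbf G_i$, and expand $E\Phi(U_l+V_l)-E\Phi(U_l+\mathbf G_l)$ around $U_l$.
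Condition on the Gaussian vectors and apply Lemma \ref{cov}, using the Frobenius norm for matrices. The terms of first
and second order are then $O(L\gamma)$. In the same way, the remainder for $V_l$ is at most
\[
CL^2E\sum_j\pi_j(U_l)|V_{lj}|^3\le CL^2\big(\max_jE|V_{lj}|^3+\gamma\big)\le CL^2(\Lambda/Q+\gamma).
\]
Since $L\Lambda(\log J)^{1/2}\le C$, we have $Ee^{4L|\mathbf G_l|_\infty}\le C$. By the Cauchy--Schwarz inequality, the remainder for
$\mathbf G_l$ is at most $CL^2\Lambda/Q$. Sum over $l$. Finally, Gaussian interpolation gives
$|E\Phi(\sum\mathbf G_l)-E\Phi(\mathbf G)|\le CL\Delta_0$.\eop

It remains to apply these tools to dominated functions. By (\ref{mix}), we can choose $\omega>1/(\beta+1)$ with
$1+\omega(\nu-1)<b\nu/2$. This forces $\omega<b/2$. If $\beta>4/b-1$, we also take $\omega<b/4$. Let
$q=\lceil n^\omega\rceil$. Consider the numbers $\sum_{i=1}^qF(Z_i)$, as $F$ runs through the family of envelopes. Let $H$
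be their Euclidean norm for the narrow family, and their maximum for a wide family.

\begin{Lemma}\label{mom}
For all sufficiently small $\delta>0$, with a threshold independent of $\eta$, the following hold uniformly.

(i) If $\phi,\phi'$ are dominated, then $nE\phi^2\le C$ and, for each interval $I$,
\[
\Cov\{\Sm_I(\phi),\Sm_I(\phi')\}=|I|\{E\phi\phi'+O(n^{-1-\delta})\}.
\]

(ii) $(n/q)\,E[H^21\{H>n^{-\delta}\}]=O(n^{-4\delta})$.
\end{Lemma}

\pf{Proof} (i) A dominated function is the sum of two pieces. One is supported on a window $B_x\times\R$, and we set $w=h^d$ for
it. The other is supported on a strip, and we set $w=h^dr$. Each piece has support of probability $O(w)$, and has
$L^\nu$ norm at most $C(nw)^{-1/2}w^{1/\nu}$. H\"older's inequality gives $nE\phi^2\le C$.

Consider two pieces $\phi,\phi'$ with supports $A,A'$. Put $u=ww'$ and $\varsigma=1-2/\nu$. Then
$nE|\phi|E|\phi'|\le Cu^{1/2}$. By Lemma \ref{cov} and H\"older's inequality,
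\[
n|\Cov\{\phi(Z_0),\phi'(Z_j)\}|\le Cu^{-\varsigma/2}\min\{\gamma[j],\ P(Z_0\in A,Z_j\in A')+u\}^\varsigma .
\]
For $j\ge j_0$ the probability is $O(u)$ by (A5). The sum over these $j$ is therefore $O(u^{\varsigma/2-1/\beta})$, and
$\varsigma/2-1/\beta>0$ by (\ref{mix}).

For $1\le j<j_0$, (A5) bounds the probability by $Chu^{1/2}$ for two windows and by $Cru^{1/2}$ for two strips. For a
window and a strip, the trivial bound is $Cr^{1/2}u^{1/2}$. All contributions are thus at most a negative power of $n$.

(ii) The windows have bounded overlap, so $H\le C(H_1+H_2)$, where
\[
H_1=k^{-1/2}\sum_{i\le q}\{1+|\varphi(\e_i)|\}1\{X_i\in\U\}
\]
and $H_2$ is the contribution of the strips. It suffices to treat $H_1$ and $H_2$ separately, at the level $y=c_0n^{-\delta}$.
By Minkowski's inequality,
\[
(n/q)E[H_1^21\{H_1>y\}]\le Cy^{2-\nu}nq^{\nu-1}k^{-\nu/2}=O(n^{-4\delta})
\]
for small $\delta$, by the choice of $\omega$. For a wide family, $H_2\le Cq(kr)^{-1/2}\le Cn^{\omega-b/4}<y$.

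For the narrow family, $kaH_2^2$ counts the triples $(x,i,i')$ with $Z_i$ and $Z_{i'}$ in the strip at $x$. At most $Cq$
triples have $|i-i'|<j_0$. Let $\Pi$ be the number of the others. By (A5), $E\Pi\le Ch^{-d}q^2(h^da)^2$. Since
$q/(ka)\le Cn^{\omega-b/2}=o(y^2)$, we have $H_2^21\{H_2>y\}\le2\Pi/(ka)$. Consequently
\[
(n/q)E[H_2^21\{H_2>y\}]\le Cqa=O(n^{-4\delta}).
\]

In the setting of Remark 4, the bound $H_2\le Cq(kr)^{-1/2}<y$ serves for both families. In (i), only the case of two strips
with $j\ge j_0$ changes. The probability is then $O(wh^d)$, and the pieces are bounded by $C(nw)^{-1/2}$. The sum of $n|\Cov|$ is at most
\[
Cw^{-1}\sum_j\min(\gamma[j],wh^d)\le C(h^{d(\beta-2)}/r)^{1/\beta}.
\]
This is at most a negative power of $n$ when $(1-b')(\beta-2)>b'/2$.\eop

Fix $\delta<\min(\omega,1-\omega)$ so small that Lemma \ref{mom} holds and that, with $q'=\lceil qn^{-\delta}\rceil$, we have
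$(n/q)\gamma[q']=O(n^{-\delta})$. Suppose that $O(n/q)$ disjoint blocks $I_l$ of length at most $q$ are given. Let $H_l$ be
$H$ computed on $I_l$. For dominated $\phi$ and an interval $I$, let $V_l(\phi,I)$ be the centred version of
\[
1\{H_l\le n^{-\delta}\}\sum_{i\in I\cap I_l}\phi(Z_i).
\]
By Lemma \ref{mom}(ii), w.h.p.\ all these indicators equal one. On that event, for all $\phi$ and $I$,
\begin{equation}\label{tr1}
\sum_l|V_l(\phi,I)-\Sm_{I\cap I_l}(\phi)|=O(n^{-3\delta}).
\end{equation}
Moreover $|V_l|\le Cn^{-\delta}$. Truncation changes each block sum by $O\{(q/n)^{1/2}n^{-2\delta}\}$ in $L^2$, so Lemma \ref{mom}(i) gives
\begin{equation}\label{tr2}
EV_l(\phi,I)V_l(\phi',I)=|I\cap I_l|\,E\phi\phi'+O(qn^{-1-\delta}).
\end{equation}

Say that a class $\mathcal F$ of dominated functions has \emph{polynomial brackets} if there are at most $n^A$ pairs
$(\phi_0,\psi_0)$ with the following properties: $\phi_0\in\mathcal F$; $\psi_0$ is dominated, with $E\psi_0^2\le n^{-4}$; and each
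$\phi\in\mathcal F$ satisfies $|\phi-\phi_0|\le\psi_0$ for one of the pairs.

Every class used above has this property, with $A$ depending only on $d$ and $p$. Its members are linear combinations of a bounded
number of functions $(K\mu)\{(z-x)/h\}\varphi\{y-P(z)\}$ and $1_{B_x}(z)1\{y-P(z)\in\Jp\}$. For each envelope, cut the range
of the parameters $x$, $h$, $P$ and the coefficients into cells of diameter $n^{-A'}$. Within a cell, the function varies by
$O(n^{2-A'})\{1+|\varphi(\e)|\}$, except on a bounded number of strips of width $O(n^{2-A'})$, on which it is bounded. Take $A'$ large, and
let $\psi_0$ be the smaller of this bound and a multiple of the envelope.

\begin{Lemma}\label{unif}
Let $\mathcal F$ be a class of dominated functions with polynomial brackets. Let $I_0\subset[1,n]$ be an interval, and
suppose that $|I_0|E\phi^2\le\varrho^2$ on $\mathcal F$ for a fixed $\varrho>0$. Then w.h.p.
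\[
\sup_{\phi\in\mathcal F}\ \max_{I\subset I_0}|\Sm_I(\phi)|\le C(A,\delta)\,\varrho\sqrt{\log n},
\]
the maximum being over intervals.
\end{Lemma}

\pf{Proof} We have $|\Sm_I(\phi)|\le|\Sm_I(\phi_0)|+|\Sm_I(\psi_0)|+2/n$. So it suffices to consider at most $2n^{A+2}$
pairs of a function and an interval. Cut $I_0$ into $Q\le|I_0|/q+1$ blocks of length $q$, the last possibly shorter.
By (\ref{tr2}), $Q\max EV_l^2\le\varrho^2+o(1)$. Apply Proposition \ref{P1} separately to the odd and the even blocks, with
$\epsilon=\delta/2$, $\Lambda=Cn^{-\delta}$ and $\gamma=\gamma[q]$. Then use (\ref{tr1}).\eop

\begin{Lemma}\label{lol}
Let $\phi_1,\dots,\phi_J$ be dominated by members of the narrow family, each member being used a bounded number of times.
Put $\sigma_j^2=nE\phi_j^2$, and fix $\epsilon>0$.

(i) W.h.p., $\Sm_n(\phi_j)\le(2\ell)^{1/2}(\sigma_j+\epsilon)$ for all $j$.

(ii) If the $\phi_j$ have disjoint supports, $J\ge c_0h^{-d}$ and $\min_j\sigma_j\ge2\epsilon$, then w.h.p.
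$\max_j\Sm_n(\phi_j)\ge(2\ell)^{1/2}(\min_j\sigma_j-\epsilon)$.
\end{Lemma}

\pf{Proof} Cut $[1,n]$ into alternating long and short blocks, of lengths $q$ and $q'$. Let $V_l$ be the vector with coordinates
$V_l(\phi_j,[1,n])$. For the short blocks, (\ref{tr2}) gives $Q\max EV_{lj}^2=O(n^{-\delta})$. By Proposition \ref{P1},
their total contribution is $o(1)$ in every coordinate, w.h.p.

For the long blocks, the definition of $H$ gives $|V_l|\le Cn^{-\delta}$ in the Euclidean norm. By (\ref{tr2}),
$\sum_lEV_{lj}V_{lj'}=nE\phi_j\phi_{j'}+O(n^{-\delta})$. Let $\mathbf G$ be centred Gaussian with covariances
$nE\phi_j\phi_{j'}$. Lemma \ref{gauss} and (\ref{tr1}) compare $\max_j\Sm_n(\phi_j)$ with $\max_j\mathbf G_j$ in both
directions, up to a shift of $4$ and a probability $O(n^{-\delta/2})$.

For (i), apply this to the functions $\phi_j/(\sigma_j+\epsilon)$. The Gaussian variances are then at most $1-c_0$. Since
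$J\le Ce^\ell$ and $\ell\asymp\log n$, a union bound gives $\max_j\mathbf G_j\le(2\ell)^{1/2}-4$ w.h.p.

For (ii), the $\mathbf G_j$ are independent. Each exceeds $(2\ell)^{1/2}(\min_j\sigma_j-\epsilon)+4$ with probability at
least $e^{-(1-c_0)\ell}$. Since $J$ is at least a constant multiple of $e^\ell$, w.h.p.\ one of them does.\eop

\begin{center}{\large R}EFERENCES\end{center}
\begin{description}\itemsep0pt
\item Andrews, D.W.K. and Pollard, D. (1994). An introduction to functional central limit theorems for dependent
stochastic processes. {\it Int. Statist. Rev.} {\bf 62}, 119--32.
\item Arcones, M.A. (1996). The Bahadur--Kiefer representation of $L_p$ regression estimators. {\it Econom. Theory}
{\bf 12}, 257--83.
\item Arcones, M.A. and Mason, D.M. (1997). A general approach to Bahadur--Kiefer representations for M-estimators.
{\it Math. Methods Statist.} {\bf 6}, 267--92.
\item Bahadur, R.R. (1966). A note on quantiles in large samples. {\it Ann. Math. Statist.} {\bf 37}, 577--80.
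\item Bosq, D. (1998). {\it Nonparametric Statistics for Stochastic Processes}. New York: Springer.
\item Cattaneo, M.D., Feng, Y. and Shigida, B. (2024). Uniform estimation and inference for nonparametric
partitioning-based M-estimators. arXiv:2409.05715.
\item Chaudhuri, P. (1991). Nonparametric estimates of regression quantiles and their local Bahadur representation.
{\it Ann. Statist.} {\bf 19}, 760--77.
\item Chernozhukov, V., Chetverikov, D. and Kato, K. (2013). Gaussian approximations and multiplier bootstrap for maxima
of sums of high-dimensional random vectors. {\it Ann. Statist.} {\bf 41}, 2786--819.
\item Dedecker, J., Kroll, M., Merlev\`ede, F. and Wendler, M. (2026). The empirical process of strongly mixing data.
arXiv:2612.26461.
\item Deheuvels, P. and Mason, D.M. (1994). Functional laws of the iterated logarithm for local empirical processes
indexed by sets. {\it Ann. Probab.} {\bf 22}, 1619--61.
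\item Dehling, H. and Philipp, W. (1982). Almost sure invariance principles for weakly dependent vector-valued random
variables. {\it Ann. Probab.} {\bf 10}, 689--701.
\item Erd\H os, P. (1945). On a lemma of Littlewood and Offord. {\it Bull. Amer. Math. Soc.} {\bf 51}, 898--902.
\item Finkelstein, H. (1971). The law of the iterated logarithm for empirical distributions. {\it Ann. Math. Statist.}
{\bf 42}, 607--15.
\item Guerre, E. and Sabbah, C. (2012). Uniform bias study and Bahadur representation for local polynomial estimators
of the conditional quantile function. {\it Econom. Theory} {\bf 28}, 87--129.
\item Hall, P. and Heyde, C.C. (1980). {\it Martingale Limit Theory and its Application}. New York: Academic Press.
\item Hong, S. (2003). Bahadur representation and its application for local polynomial estimates in nonparametric
M-regression. {\it J. Nonparametric Statist.} {\bf 15}, 237--51.
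\item Kiefer, J. (1967). On Bahadur's representation of sample quantiles. {\it Ann. Math. Statist.} {\bf 38}, 1323--42.
\item Kong, E., Linton, O. and Xia, Y. (2010). Uniform Bahadur representation for local polynomial estimates of
M-regression and its application to the additive model. {\it Econom. Theory} {\bf 26}, 1529--64. arXiv:0709.1663.
\item Lee, S., Song, K. and Whang, Y.-J. (2015). Uniform asymptotics for nonparametric quantile regression with an
application to testing monotonicity. arXiv:1506.05337.
\item Luo, T. and Zhou, Z. (2026). Simultaneous inference for nonlinear time series, a sieve M-regression approach.
arXiv:2605.02253.
\item Mason, D.M. (2004). A uniform functional law of the logarithm for the local empirical process. {\it Ann. Probab.}
{\bf 32}, 1391--418.
\item Rio, E. (2017). {\it Asymptotic Theory of Weakly Dependent Random Processes}. Berlin: Springer.
\end{description}
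\end{document}
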